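# A short proof of the universal property of the Bousfield–Kuhn functor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shi proved that $T(h)$-local spectra form the costabilisation of the $\infty$-category of $v_h$-periodic spaces, and deduced a universal property of the Bousfield–Kuhn functor. We derive both results, at all primes and all heights $h\geq 1$, from two short lemmas about smash products of spaces. The proof uses no spectral Lie algebras, $E_n$-algebras, Koszul duality, Goodwillie calculus, Tate vanishing or monadicity.

## 1. Introduction

Fix a prime $p$ and a height $h\ge 1$. Let $\mathcal T=\mathrm{Sp}_{T(h)}$ be the $\infty$-category of $T(h)$-local spectra. Let $\mathcal V$ be the localisation of pointed spaces at the $v_h$-periodic equivalences. The Bousfield–Kuhn functor $\Phi$ is part of an adjunction
$$\Theta:\mathcal T\rightleftarrows \mathcal V:\Phi .$$
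The *costabilisation* of $\mathcal V$ is
$$\mathrm{coSp}(\mathcal V)\simeq\lim\big(\cdots\xrightarrow{\Sigma_{\mathcal V}}\mathcal V\xrightarrow{\Sigma_{\mathcal V}}\mathcal V\big),$$
where $\Sigma_{\mathcal V}$ is suspension in $\mathcal V$. Its objects, called *cospectra*, are sequences $X=(X_n)_{n\geq 0}$ with equivalences $X_n\simeq\Sigma_{\mathcal V}X_{n+1}$. Write $\Sigma_\infty X=X_0$.

Let $\mathrm{Fun}^{\mathrm{rex}}$ denote functors that preserve finite colimits, and $\mathrm{Fun}^{\mathrm R}$ functors that have a left adjoint.

**Theorem** (Shi [Shi, Theorems 1, 2 and 1.3.5]).

**(a)** *The adjunction $\Theta\dashv\Phi$ exhibits $\mathcal T$ as the costabilisation of $\mathcal V$. That is, there is an equivalence $\mathcal T\simeq\mathrm{coSp}(\mathcal V)$ that identifies $\Theta$ with $\Sigma_\infty$, and hence $\Phi$ with the right adjoint of $\Sigma_\infty$.*

**(b)** *For every stable $\infty$-category $\mathcal E$, composition with $\Theta$ is an equivalence*
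$$\mathrm{Fun}^{\mathrm{rex}}(\mathcal E,\mathcal T)\xrightarrow{\ \sim\ }\mathrm{Fun}^{\mathrm{rex}}(\mathcal E,\mathcal V).$$

**(c)** *For every presentable stable $\infty$-category $\mathcal E$, composition with $\Phi$ is an equivalence*
$$\mathrm{Fun}^{\mathrm R}(\mathcal T,\mathcal E)\xrightarrow{\ \sim\ }\mathrm{Fun}^{\mathrm R}(\mathcal V,\mathcal E).$$

### Previous work

The only earlier proof I know is Shi's. It has four stages.

1. It identifies $\mathcal V$ with spectral Lie algebras in $\mathcal T$, using the monadicity theorem of Eldred–Heuts–Mathew–Meier [EHMM] and the main theorem of Heuts [H].
2. It constructs a tower of higher enveloping algebra functors from Lie algebras to $E_n$-algebras.
3. It shows that the induced functor to the limit over $n$ is fully faithful. This uses Koszul duality and a result on dual Goodwillie calculus that depends on $T(h)$-local Tate vanishing.
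4. It applies the computation of the costabilisation of $E_n$-algebras by Heuts and Land [HL].

### What is new

We give a proof that needs none of these stages. In particular, we neither use nor reprove the embedding in stage 3.

Put $\mathbf 1=L_{T(h)}\mathbb S$, $\sigma=L_{T(h)}\Sigma^\infty$ and $A=\Theta(\mathbf 1)$. Bousfield showed that $\sigma\Theta\simeq\mathrm{id}$, so the problem is to understand $\Theta\sigma$. Our main observation is that **$\Theta\sigma$ is smashing with the single space $A$** (Lemma 1).

On a stable category such as $\mathrm{coSp}(\mathcal V)$, smashing with $A$ depends only on the spectrum $\Sigma^\infty A$, which is $T(h)$-equivalent to the sphere. It therefore suffices to show that $\sigma$ detects equivalences of cospectra. This follows because a $T(h)$-acyclic object of $\mathcal V$ has zero suspension (Lemma 2).

The statement of Lemma 2 is not new. It is a special case of comparison theorems going back to Bousfield; see Barkan–Heuts–Shi [BHS, Theorem 1.2 and §2.1]. We give a direct proof that does not use those theorems. The proof of Lemma 1 exchanges two smash factors, a device that Kuhn also uses for telescopic functors [K, §§3–4]. Smash products of spectral Lie algebras are studied by Blans and Heuts [BH], whose results we do not need.

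## 2. Background

Write $\mathcal S_*$ for pointed spaces. On spaces, the symbols $\Sigma$, $\vee$, $\wedge$ and $\times$ have their ordinary meanings.

### Periodic spaces

We use the standard model of $\mathcal V$, as Shi does. The following facts belong to the construction of $\mathcal V$, $\Phi$ and $\Theta$ by Bousfield and Kuhn [B; K, Theorem 1.1]. For their $\infty$-categorical form, see [H, §§2–3] and [EHMM, §2].

Choose a $p$-local finite suspension $W$ of type $h+1$, with lowest nonzero homotopy group in degree $d$. Let $\mathcal U\subset\mathcal S_*$ be the full subcategory of $d$-connected $p$-local spaces. It is closed under colimits. Let $\mathcal L\subset\mathcal U$ consist of those $X$ with $\mathrm{Map}_*(W,X)\simeq *$.

Nullification of $W$ restricts to a left adjoint $L:\mathcal U\to\mathcal L$ of the inclusion. Like every nullification, it preserves finite products [F, §1.A].

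* **(P1)** The $\infty$-category $\mathcal V$ is a presentable full subcategory of $\mathcal L$, closed under colimits in $\mathcal L$.
* **(P2)** The functor $\Phi:\mathcal V\to\mathcal T$ is conservative and has a left adjoint $\Theta$. It is the restriction of a functor $\Phi:\mathcal S_*\to\mathcal T$ satisfying $\Phi\Omega^\infty\simeq L_{T(h)}$.
* **(P3)** The functor $\sigma=L_{T(h)}\Sigma^\infty:\mathcal V\to\mathcal T$ preserves colimits, and $\sigma\Theta\simeq\mathrm{id}_{\mathcal T}$.

The equivalence in (P3) is the adjoint form of the one in (P2). Indeed, if $M:\mathcal S_*\to\mathcal V$ is the localisation functor, then $\sigma$ has right adjoint $M\Omega^\infty$, and $\Phi M\Omega^\infty\simeq\Phi\Omega^\infty$ is the identity on $\mathcal T$.

### Tensors

A pointed presentable $\infty$-category $\mathcal P$ is tensored over $\mathcal S_*$. For $Y\in\mathcal P$, the functor $K\mapsto K\odot Y$ is the unique colimit-preserving functor $\mathcal S_*\to\mathcal P$ sending $S^0$ to $Y$. It also preserves colimits in $Y$.

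If $\mathcal P$ is stable, this extends to an action of spectra, with
$$K\odot Y\simeq(\Sigma^\infty K)\odot Y .$$
Colimit-preserving functors commute with these actions, naturally in both variables [HA, Propositions 4.8.2.11 and 4.8.2.18].

In $\mathcal T$, a spectrum $E$ acts by $E\odot F=L_{T(h)}(E\wedge F)$. The three functors in $\mathcal S_*\leftarrow\mathcal U\to\mathcal L\leftarrow\mathcal V$ preserve colimits, so in $\mathcal V$ we have
$$K\odot Y\simeq L(K\wedge Y),\tag{1}$$
naturally in $K\in\mathcal S_*$ and $Y\in\mathcal V$. In particular, $\Sigma_{\mathcal V}Y\simeq L\Sigma Y$.

### Cospectra

By definition, $\mathrm{coSp}(\mathcal P)=\mathrm{Sp}(\mathcal P^{\mathrm{op}})^{\mathrm{op}}$. This is the $\infty$-category of reduced contravariant functors $X$ from finite pointed spaces to $\mathcal P$ that send pushout squares to pushout squares. Setting $X_n=X(S^n)$ identifies it with the limit of the suspension tower of $\mathcal P$ [HA, Proposition 1.4.2.24].

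For pointed presentable $\mathcal P$, we use three formal facts.

* **(C1)** The $\infty$-category $\mathrm{coSp}(\mathcal P)$ is stable and presentable. If $\mathcal P$ is stable, then $\Sigma_\infty:\mathrm{coSp}(\mathcal P)\to\mathcal P$ is an equivalence. See [HA, 1.4.2.17 and 1.4.2.21] and [HTT, 5.5.3.13].
* **(C2)** Colimits and tensors with spaces in $\mathrm{coSp}(\mathcal P)$ are computed pointwise, because the defining conditions are closed under colimits. A colimit-preserving functor $G$ induces a colimit-preserving functor $G_*$ on cospectra by postcomposition, and $\Sigma_\infty G_*=G\Sigma_\infty$.
* **(C3)** For stable $\mathcal E$, composition with $\Sigma_\infty$ is an equivalence $\mathrm{Fun}^{\mathrm{rex}}(\mathcal E,\mathrm{coSp}(\mathcal P))\to\mathrm{Fun}^{\mathrm{rex}}(\mathcal E,\mathcal P)$. This is [HA, Corollary 1.4.2.23] applied to opposite categories.

### Two classical facts

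**Whitehead products** [A]. For pointed spaces $P$ and $P'$ there is a cofibre sequence
$$\Sigma(P\wedge P')\longrightarrow\Sigma P\vee\Sigma P'\longrightarrow\Sigma P\times\Sigma P',\tag{2}$$
whose second map is the inclusion. Indeed, the product is obtained from the wedge by attaching the contractible space $CP\times CP'$ along the join $(CP\times P')\cup(P\times CP')\simeq\Sigma(P\wedge P')$.

**Segal's theorem** [Se, §1]. Let $G$ be a functor from finite pointed sets to pointed spaces. Suppose that the $k$ collapse maps $\{1,\dots,k\}_+\to S^0$ induce an equivalence $G(\{1,\dots,k\}_+)\simeq G(S^0)^k$ for every $k\ge0$. If $G(S^0)$ is connected, then it is an infinite loop space.

## 3. Two lemmas

An object of $\mathcal V$ is also a pointed space, so it can appear on either side of $\odot$. Both lemmas exploit this. Recall that $A=\Theta(\mathbf 1)$.

**Lemma 1.** *There is an equivalence $\Theta\sigma X\simeq A\odot X$, natural in $X\in\mathcal V$.*

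*Proof.* We have $\sigma X\simeq X\odot\mathbf 1$, and the left adjoint $\Theta$ commutes with tensors. By (1) and the symmetry of the smash product,
$$\Theta\sigma X\simeq\Theta(X\odot\mathbf 1)\simeq X\odot A\simeq L(X\wedge A)\simeq L(A\wedge X)\simeq A\odot X .$$
Each equivalence is natural in $X$. ∎

**Lemma 2.** *If $X\in\mathcal V$ and $\sigma X\simeq0$, then $\Sigma_{\mathcal V}X\simeq *$.*

*Proof.* Put $Y=\Sigma X$ and $Z=LY\simeq\Sigma_{\mathcal V}X$.

*Step 1: $L(X\wedge X)\simeq *$.* Since $\Sigma^\infty X$ is $T(h)$-acyclic, for every $E\in\mathcal T$ we have
$$X\odot\Theta E\simeq\Theta(X\odot E)\simeq\Theta L_{T(h)}(\Sigma^\infty X\wedge E)\simeq * .$$
Let $R$ be the right adjoint of $X\odot-:\mathcal V\to\mathcal V$. Passing to right adjoints gives $\Phi R\simeq0$. Since $\Phi$ is conservative, $R$ is the zero functor, and hence so is $X\odot-$. In particular, $L(X\wedge X)\simeq X\odot X\simeq *$.

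*Step 2: $Z$ is an infinite loop space.* Apply (2) with $P=X$ and $P'=X^{\vee k}$. The first term is a wedge of $k$ copies of $\Sigma(X\wedge X)$. The functor $L:\mathcal U\to\mathcal L$ preserves colimits, so by Step 1 it kills this term. It therefore inverts the second map of (2). As $L$ also preserves finite products, the collapse maps give an equivalence
$$L(Y^{\vee(k+1)})\xrightarrow{\ \sim\ }LY\times L(Y^{\vee k}).$$
By induction, they give equivalences $L(Y^{\vee k})\simeq Z^k$ for all $k\geq 0$. The space $Z$ is connected, so Segal's theorem applies to the functor $I\mapsto L(I\wedge Y)$.

*Step 3: $Z\simeq *$.* An infinite loop space $Z$ is a retract of $\Omega^\infty\Sigma^\infty Z$, by a triangle identity for $\Sigma^\infty\dashv\Omega^\infty$. By (P2) and (P3), $\Phi Z$ is therefore a retract of
$$\Phi\Omega^\infty\Sigma^\infty Z\simeq\sigma Z\simeq\Sigma\sigma X\simeq0 .$$
Since $Z\in\mathcal V$ and $\Phi$ is conservative on $\mathcal V$, we conclude that $Z\simeq *$. ∎

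## 4. Proof of the theorem

**(a)** By (C1), (C2) and (P3), we have colimit-preserving functors between presentable stable $\infty$-categories
$$\mathrm{coSp}(\mathcal T)\xrightarrow{\ \Theta_*\ }\mathrm{coSp}(\mathcal V)\xrightarrow{\ \sigma_*\ }\mathrm{coSp}(\mathcal T)$$
with $\sigma_*\Theta_*\simeq\mathrm{id}$. We show that $\Theta_*\sigma_*\simeq\mathrm{id}$.

First, $\sigma_*$ is conservative. If $\sigma_*X\simeq0$, then $\sigma X_{n+1}\simeq 0$ for every $n$. Lemma 2 gives $X_n\simeq\Sigma_{\mathcal V}X_{n+1}\simeq *$, so $X\simeq0$. An exact functor of stable $\infty$-categories that detects zero objects also detects equivalences, as one sees by taking cofibres.

Next, let $f$ be a $T(h)$-equivalence of spectra and let $X\in\mathrm{coSp}(\mathcal V)$. The map $\sigma_*(f\odot X)\simeq f\odot\sigma_*X$ is an equivalence in $\mathrm{coSp}(\mathcal T)\simeq\mathcal T$. Hence $f\odot X$ is an equivalence.

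Apply this to the two localisation maps in
$$\Sigma^\infty A\longrightarrow L_{T(h)}\Sigma^\infty A=\sigma\Theta(\mathbf 1)\simeq\mathbf 1\longleftarrow\mathbb S .$$
Together with Lemma 1, applied pointwise as in (C2), we obtain equivalences
$$\Theta_*\sigma_*X\;\simeq\;A\odot X\;\simeq\;(\Sigma^\infty A)\odot X\;\xrightarrow{\ \sim\ }\;\mathbf 1\odot X\;\xleftarrow{\ \sim\ }\;\mathbb S\odot X\;\simeq\;X,$$
all natural in $X$. Thus $\Theta_*$ is an equivalence.

Finally, $\Sigma_\infty\Theta_*=\Theta\Sigma_\infty$, and $\Sigma_\infty:\mathrm{coSp}(\mathcal T)\to\mathcal T$ is an equivalence. The resulting equivalence $\mathcal T\simeq\mathrm{coSp}(\mathcal V)$ therefore identifies $\Theta$ with $\Sigma_\infty$.

**(b)** This follows from (a) and (C3).

**(c)** Since $\sigma\Theta\simeq\mathrm{id}$, the inverse of the equivalence in (b) is composition with $\sigma$. Both $\Theta$ and $\sigma$ preserve all small colimits. So for presentable stable $\mathcal E$, the equivalence in (b) restricts to an equivalence
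$$\Theta\circ-:\ \mathrm{Fun}^{\mathrm L}(\mathcal E,\mathcal T)\xrightarrow{\ \sim\ }\mathrm{Fun}^{\mathrm L}(\mathcal E,\mathcal V)$$
between the full subcategories of colimit-preserving functors.

For presentable $\mathcal P$, passing to right adjoints identifies $\mathrm{Fun}^{\mathrm L}(\mathcal E,\mathcal P)^{\mathrm{op}}$ with $\mathrm{Fun}^{\mathrm R}(\mathcal P,\mathcal E)$ [HTT, 5.2.6.2 and 5.5.2.9]. This identification turns $\Theta\circ-$ into $-\circ\Phi$, which proves (c). ∎
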